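\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}[lem]{Definition}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title{The BMO property of the $\alpha$-Wilton functions for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all $\alpha\in[0,1]$ for which the Wilton function $W_\alpha$ of the $\alpha$-continued fraction has bounded mean oscillation. The property fails exactly when $\alpha=0$, or when $\alpha$ lies in a matching interval of odd index and is either rational or has unbounded partial sums in its own $\alpha$-Wilton series. We also compute the BMO seminorm of $W_\alpha$ up to absolute constants. It follows that $W_\alpha$ is BMO outside a set of parameters of Hausdorff dimension zero, although this set is residual in every matching interval of odd index. Bakhtawar--Carminati--Lee had proved the BMO property for $\alpha\in[1-g,g]$, where $g=\frac{\sqrt5-1}{2}$, and disproved it for certain rational $\alpha$.
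\end{abstract}

\section{Introduction}

Given $\alpha\in[0,1]$, write $\bar\alpha=\max(\alpha,1-\alpha)$. Nakada's $\alpha$-continued fractions \cite{Na81} are generated by the map
\[
A_\alpha(x)=\left|\frac1x-\left\lfloor\frac1x+1-\alpha\right\rfloor\right|,\qquad 0<x\le\bar\alpha .
\]
The parameters $1$, $1/2$ and $0$ give the regular, nearest-integer and by-excess algorithms. For irrational $x$, put $x_{\alpha,0}=|x-\lfloor x+1-\bar\alpha\rfloor|$ and $x_{\alpha,j}=A_\alpha^j(x_{\alpha,0})$. The \emph{$\alpha$-Wilton function} is the $1$-periodic function defined almost everywhere by
\[
W_\alpha(x)=\sum_{j\ge0}(-1)^j\,x_{\alpha,0}\cdots x_{\alpha,j-1}\log\frac1{x_{\alpha,j}} .
\]

The series $W_1$ goes back to Wilton's work \cite{Wi33} on trigonometric series with divisor coefficients, and its points of convergence are the \emph{Wilton numbers}. Dropping the signs gives the Brjuno function. That function is finite at the \emph{Brjuno numbers}, the irrationals whose regular convergents $P_k/Q_k$ satisfy $\sum_k Q_k^{-1}\log Q_{k+1}<\infty$.

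Let $f_I$ be the mean of $f$ on a bounded interval $I\subset\R$. We write $f\in\BMO$ if
\[
\|f\|_*:=\sup_I\frac1{|I|}\int_I|f-f_I|<\infty .
\]
The work of Marmi--Moussa--Yoccoz \cite{MMY97} gives $W_{1/2}\in\BMO$. Lee--Marmi--Petrykiewicz--Schindler \cite{LMPS} extended this to $\alpha\in[1/2,g]$, where $g=\frac{\sqrt5-1}2$, and proved that $W_1\notin\BMO$. On numerical grounds they conjectured that $W_\alpha\in\BMO$ for $\alpha\in(g,1)$. Bakhtawar--Carminati--Lee \cite{BCL} then proved the BMO property on $[1-g,g]$. They also showed that it fails for rational $\alpha$ in matching intervals of odd index, one of which is $(g,1]$. These results leave open every irrational parameter outside $[1-g,g]$, as well as the rational parameters below $1-g$ in intervals of even index. Here we treat all parameters.

A rational number $a\in(0,1)$ has two regular expansions, $[0;a_1,\dots,a_l]$ and $[0;a_1,\dots,a_l-1,1]$. Let $I_a$ be the open interval with endpoints $[0;\overline{a_1,\dots,a_l}]$ and $[0;\overline{a_1,\dots,a_l-1,1}]$, and let $I_1=(g,1]$. The \emph{matching intervals} are the $I_a$ that are maximal under inclusion \cite{CT12}. Such an interval has \emph{odd index} if $a_1+\dots+a_l$ is odd; this includes $I_1$. Let $\cO$ be the union of the matching intervals of odd index. Finally, for irrational $\alpha$ set
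\[
S(\alpha)=\sup_{N\ge0}\Bigg|\sum_{j=0}^N(-1)^j\,\alpha A_\alpha(\alpha)\cdots A_\alpha^{j-1}(\alpha)\log\frac1{A_\alpha^j(\alpha)}\Bigg| ,
\]
where the term $j=0$ is $\log(1/\alpha)$. For rational $\alpha$ set $S(\alpha)=\infty$.

Our main result is the following characterisation.

\begin{thm}\label{main}
Let $\alpha\in[0,1]$. Then $W_\alpha\notin\BMO$ if and only if either $\alpha=0$, or $\alpha\in\cO$ and $S(\alpha)=\infty$.
\end{thm}

It has a sharp quantitative form.

\begin{thm}\label{norm}
There is an absolute constant $C$ such that, for all $\alpha\in(0,1]$,
\[
C^{-1}K(\alpha)\le\|W_\alpha\|_*\le C\,K(\alpha),\qquad\text{where }
K(\alpha)=\begin{cases}1+\log(1/\alpha),&\alpha\notin\cO,\\ 1+S(\alpha),&\alpha\in\cO.\end{cases}
\]
\end{thm}

We also describe the set $\cN=\{\alpha\in[0,1]:W_\alpha\notin\BMO\}$. Let $\mathcal H_s$ be the Hausdorff measure whose gauge is $(\log\frac1t)^{-s}$ for small $t$.

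\begin{thm}\label{size}
\begin{enumerate}
\item[\rm(i)] If $\alpha\in(0,1)$ is a Brjuno number, then $W_\alpha\in\BMO$. More precisely, $\|W_\alpha\|_*\le C\big(1+\sum_kQ_k^{-1}\log Q_{k+1}\big)$ with $C$ absolute, where $Q_k=Q_k(\alpha)$.
\item[\rm(ii)] $\mathcal H_s(\cN)=0$ for all $s>2$, so $\dim_H\cN=0$. On the other hand, for every open interval $U\subset\cO$, the set $\cN\cap U$ is residual in $U$ and $\mathcal H_2(\cN\cap U)=\infty$.
\item[\rm(iii)] The interval $(g,1)$ contains Wilton numbers that belong to $\cN$, and irrational non-Wilton numbers that do not. It also contains $\alpha\notin\cN$ for which the series in the definition of $S(\alpha)$ diverges.
\end{enumerate}
\end{thm}

Thus the conjecture of \cite{LMPS} is true for almost every $\alpha\in(g,1)$ and false for a generic one.

The earlier extensions of the BMO range were obtained by bounding $W_\alpha-W_{1/2}$. In the appendix we show that this difference is unbounded for every $\alpha\notin[1-g,g]$, so a different method is needed. We truncate the series at a scale $h$ and show that the mean oscillation is governed by one quantity, the jump of the truncation at the endpoint of the domain of the algorithm. We then compute this jump by matching, a phenomenon discovered by Nakada--Natsui \cite{NN08}. The observation that matching of odd index reverses the sign of the series across the endpoint is due to \cite[Lemma 2.3]{BCL}. The description of local means by truncated continued fraction sums is in the spirit of Balazard--Martin's study \cite{BM12} of the Brjuno function.

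\section{Notations and preliminary results}

Since $W_1\notin\BMO$ by \cite[Theorem 2.2]{LMPS}, we assume from now on that $0\le\alpha<1$. When $\alpha=0$, only irrational $x$ are considered. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants unless otherwise stated.

\subsection{Unfolded $\alpha$-continued fractions}

Define $T:[\alpha-1,\alpha]\to[\alpha-1,\alpha)$ by $T(0)=0$ and $T(x)=1/|x|-\lfloor1/|x|+1-\alpha\rfloor$. For $x\in[\alpha-1,\alpha]$ put
\[
x_n=T^n(x),\qquad \beta_{-1}=1,\qquad \beta_n=\beta_n(x)=|x_0\cdots x_n|\le\bar\alpha^{\,n+1}.
\]
Then $|x_n|=A_\alpha^n(|x|)$. Let $w$ be the $1$-periodic function that equals $\sum_n(-1)^n\beta_{n-1}\log(1/|x_n|)$ on $[\alpha-1,\alpha)$. Almost everywhere, $w(x)=W_\alpha(x)$ if $\alpha\ge1/2$ and $w(x)=W_\alpha(-x)$ if $\alpha<1/2$. Hence $\|w\|_*=\|W_\alpha\|_*$.

As long as $x_0,\dots,x_{n-1}\ne0$, set $\epsilon_n=\sgn x_{n-1}$, $c_n=1/|x_{n-1}|-x_n$, $M_0(x)=\mathrm{Id}$ and
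\[
M_n(x)=\begin{pmatrix}0&\epsilon_1\\1&c_1\end{pmatrix}\cdots\begin{pmatrix}0&\epsilon_n\\1&c_n\end{pmatrix}
=\begin{pmatrix}p_{n-1}&p_n\\q_{n-1}&q_n\end{pmatrix},\qquad r_n=\frac{p_n}{q_n}.
\]
By induction,
\begin{equation}\label{basic}
x=\frac{p_n+p_{n-1}x_n}{q_n+q_{n-1}x_n},\qquad \beta_{n-1}=\frac1{q_n+q_{n-1}x_n},\qquad \beta_n=|q_nx-p_n| .
\end{equation}
The $\beta_n$ decrease strictly, so the reduced fractions $r_n$ are distinct. We always have $c_n\ge1$, and $c_n\ge2$ if $\epsilon_n=-1$ or $\alpha\le g$. The recursion $q_n=c_nq_{n-1}+\epsilon_nq_{n-2}$ therefore shows that $(q_n)$ is nondecreasing, and strictly increasing if $\alpha\le g$. Consequently
\begin{equation}\label{qbeta}
q_n\beta_{n-1}\ge\tfrac12\ \text{ always},\qquad \tfrac23\le q_n\beta_{n-1}\le2\ \text{ if }|x_n|<\tfrac12 .
\end{equation}
Since $\beta_{n-1}(1-|x_n|)=\beta_{n-1}-\beta_n$, we also have
\begin{equation}\label{tele}
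\sum_n\beta_{n-1}(1-|x_n|)\le1,\qquad \sum_{n:\,|x_n|<1/2}\beta_{n-1}\le2 .
\end{equation}
Distinct fractions with denominators in $[D,2D)$ are more than $1/(4D^2)$ apart. So
\begin{equation}\label{count}
\text{an interval of length $L$ contains at most $1+4D^2L$ of them.}
\end{equation}

\subsection{Truncated Wilton functions}

For $h\ge0$ and $x\in[\alpha-1,\alpha]$ define
\[
f_n^h(x)=\beta_{n-1}\log^+\frac{\beta_{n-1}^2}{2\max(\beta_{n-1}\beta_n,\,h)},
\]
with $f_n^h=0$ if $\beta_{n-1}=0$. This vanishes unless $|x_n|<1/2$ and $\beta_{n-1}^2>2h$. For $h>0$ put
\[
v_h(x)=\sum_{n\ge0}(-1)^nf_n^h(x),
\]
which is a finite sum. Let $u_h$ be the $1$-periodic function equal to $v_h$ on $[\alpha-1,\alpha)$. Note that $u_h=0$ for $h\ge1/2$. Directly from the definition, if $\beta_{k-1}>0$ then
\begin{equation}\label{fe}
v_h(x)=\sum_{n<k}(-1)^nf_n^h(x)+(-1)^k\beta_{k-1}\,v_{h/\beta_{k-1}^2}(x_k).
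\end{equation}

\begin{lem}\label{trunc}
\begin{enumerate}
\item[\rm(a)] For irrational $x$, $\ \sum_n\big|\beta_{n-1}\log(1/|x_n|)-f_n^0(x)\big|\le2$.
\item[\rm(b)] For $h,h'>0$, $\ |v_h(x)-v_{h'}(x)|\le|\log(h/h')|$.
\item[\rm(c)] We have $f_n^h(x)\le\beta_{n-1}\log^+\dfrac3{q_n^2\max(|x-r_n|,h)}$. If $0<\delta\le1$, the terms for which $q_n^2\max(|x-r_n|,h)\ge\delta$ have sum at most $2\log(3/\delta)$.
\item[\rm(d)] If $\alpha>0$, then $\sup_{h>0}|v_h(\alpha)|=S(\alpha)+O(1)$, where both sides may be infinite.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<t\le1$ we have $0\le\log\frac1t-\log^+\frac1{2t}\le2(1-t)$. With \eqref{tele} this gives (a).

Let $L_n=(\beta_{n-1}\beta_n,\beta_{n-1}^2/2)$, possibly empty. These intervals are disjoint and move to the left as $n$ grows, and
\[
f_n^h=\beta_{n-1}\int_{L_n\cap(h,\infty)}\frac{dt}t .
\]
This gives (b).

If $f_n^h>0$, then \eqref{basic} and \eqref{qbeta} give $\beta_{n-1}^2/2\le2/q_n^2$ and $\beta_{n-1}\beta_n\ge\frac23|x-r_n|$. This proves the first part of (c), and the second follows from \eqref{tele}.

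Let $\alpha$ be irrational and take $x=\alpha$. At $h=\beta_{N-1}\beta_N$ we have $v_h(\alpha)=\sum_{n\le N}(-1)^nf_n^0(\alpha)$. Every other value of $v_h(\alpha)$ lies between two consecutive such sums, the empty sum included. So (d) follows from (a). If $\alpha$ is rational, let $N$ be the first index with $x_N=0$. As $h\to0$, the term $f_N^h(\alpha)$ tends to infinity and the others stay bounded.
\end{proof}

\subsection{Matching property}

The matching intervals are pairwise disjoint, and $a$ is the unique fraction of least denominator in $I_a$ \cite[Section 2]{CT12}. Let $\cE$ be the complement of their union in $(0,1]$. We use the following results of Carminati--Tiozzo \cite[Section 2.3, Theorem 3.1, Corollary 3.4, Lemma 3.7]{CT12}.

\begin{pro}\label{CT}
\begin{enumerate}
\item[\rm(a)] Every $\xi=[0;a_1,a_2,\dots]\in\cE$ is irrational and satisfies $a_j\le a_1$ for all $j$.
\item[\rm(b)] Let $I_a$ be a matching interval. There are integers $n,m\ge0$, with $n+m$ equal to the sum of the partial quotients of $a$, such that for every $\alpha\in I_a\setminus\{1\}$
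\begin{equation}\label{match}
M_n(\alpha)=\begin{pmatrix}1&1\\0&1\end{pmatrix}M_m(\alpha-1)\begin{pmatrix}-1&0\\1&1\end{pmatrix}
\qquad\text{and}\qquad r_n(\alpha)=a .
\end{equation}
\end{enumerate}
\end{pro}

For $I_1$ one checks (b) directly, with $(n,m)=(1,0)$. The \emph{index} of $I_a$ is $m-n$, and its parity is the one defined in the introduction.

\begin{lem}\label{badly}
The inequality $q^2|\alpha-p/q|\ge\alpha/9$ holds for all fractions $p/q$ if $\alpha\in\cE$. It holds for all $p/q\notin I_a$ if $\alpha$ lies in a matching interval $I_a\ne I_1$.
\end{lem}

\begin{proof}
If $\xi\in\cE$, Proposition \ref{CT}(a) gives $q^2|\xi-p/q|\ge1/(a_1+2)\ge\xi/3$ for all $p/q$. In the second case, one endpoint $\xi$ of $I_a$ lies between $\alpha$ and $p/q$, and $\xi\in\cE$ by disjointness. The first partial quotients of the two endpoints differ by at most one, so $\xi\ge\alpha/3$.
\end{proof}

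\section{Behaviour of the truncations near their discontinuities}\label{three}

We first state the lemmas and deduce the main estimate of this section. The lemmas are proved in Section \ref{tech}. The first says that $u_h$ approximates $w$ in the mean at scale $h$.

\begin{lem}\label{tail}
For $0\le\alpha<1$ and every interval $I$ of length $h$, we have $\frac1h\int_I|w-u_h|\le C$.
\end{lem}

In the rest of this section $0<\alpha<1$, except in the proof of Lemma \ref{tail}.

\begin{dfn}
A real number $y$ is a \emph{cut} if its representative $y_0\in[\alpha-1,\alpha)$ modulo $1$ satisfies $y_k=\alpha-1$ for some $k\ge0$. The least such $k$ is the \emph{order} of $y$, and $b(y)=\beta_{k-1}(y_0)$ is its \emph{weight}. We call $y$ an \emph{$h$-cut} if $b(y)^2\ge2h$.
\end{dfn}

The cuts of order zero are the points of $\alpha+\Z$.

\begin{lem}\label{cuts}
An interval of length $h$ contains finitely many $h$-cuts, and their weights satisfy $\sum b(y)\log(e/b(y))\le C$.
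\end{lem}

\begin{lem}\label{var}
The function $u_h$ is $(12/h)$-Lipschitz on every interval free of $h$-cuts. In particular
\[
\Delta(h):=u_h(\alpha^-)-u_h(\alpha^+)
\]
is well defined. The jump of $u_h$ at an $h$-cut $y$ of weight $b$ is $\pm b\,\Delta(h/b^2)$.
\end{lem}

Other cuts may come arbitrarily close to $\alpha$, and their jumps could conceivably cancel the jump at $\alpha$. The next lemma rules this out.

\begin{lem}\label{liou}
Let $z\in[\alpha-1,\alpha]$ satisfy $z_k=\alpha-1$ for some $k\ge1$, and put $b=\beta_{k-1}(z)$. Suppose that $z$ is within distance $h$ of $\{\alpha-1,\alpha\}$. Then $|v_h(x)|\le2\log(102/b)$ for every $x\in[\alpha-1,\alpha]$ within distance $h$ of $\{\alpha-1,\alpha\}$.
\end{lem}

\begin{lem}\label{ends}
For all $h>0$, $\ \Delta(h)=v_h(\alpha)-v_h(\alpha-1)+O(1)$.
\end{lem}

We shall use the elementary inequality
\begin{equation}\label{adj}
|w_{I^-}-w_{I^+}|\le2\|w\|_*
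\end{equation}
for adjacent intervals $I^-,I^+$ of equal length.

\begin{thm}\label{jump}
For $0<\alpha<1$,
\[
\|w\|_*\le C\Big(1+\sup_{h>0}|\Delta(h)|\Big)\qquad\text{and}\qquad\sup_{h>0}|\Delta(h)|\le2\|w\|_*+C .
\]
\end{thm}

\begin{proof}
Let $|I|=h$. By Lemmas \ref{cuts} and \ref{var}, the essential oscillation of $u_h$ on $I$ is at most $12+C\sup|\Delta|$. Lemma \ref{tail} then gives the first inequality.

For the second we may assume $h<1/2$. Put $I^-=(\alpha-h,\alpha)$ and $I^+=(\alpha,\alpha+h)$. An $h$-cut in $I^\pm$, of weight $b$, has order at least one. Lemma \ref{liou}, applied at the scale $h/b^2\ge h$, gives $|\Delta(h/b^2)|\le4\log(102/b)$. By Lemmas \ref{cuts} and \ref{var}, the absolute values of the jumps of $u_h$ inside $I^\pm$ therefore add up to $O(1)$. So $u_h=u_h(\alpha^\pm)+O(1)$ almost everywhere on $I^\pm$. By Lemma \ref{tail},
\begin{equation}\label{means}
w_{I^-}-w_{I^+}=\Delta(h)+O(1),
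\end{equation}
and \eqref{adj} concludes the proof.
\end{proof}

\begin{rem}
If $0<\alpha<1$ and $w\notin\BMO$, then $w$ is not BMO on any interval.
\end{rem}

Indeed, cuts are dense: a rational that is not a cut is sent to $0$ by an iterate of $T$ that is locally a diffeomorphism, and the cuts $1/(c+\alpha)$, $c\in\mathbb N$, accumulate at $0$. Near a cut of order $k$, the function $w$ is a bounded function plus $\pm\beta_{k-1}\cdot(w\circ\phi)$, where $\phi$ is a M\"obius map sending the cut to $\alpha$. Smooth changes of variable and smooth factors preserve local BMO regularity. So if $w$ were BMO on some interval, it would be BMO near $\alpha$. Then \eqref{means} would bound $\Delta(h)$ for small $h$, hence for all $h$ by Lemma \ref{trunc}(b), and Theorem \ref{jump} would give $w\in\BMO$.

\subsection{Technical proofs}\label{tech}

\begin{proof}[Proof of Lemma \ref{tail}]
For irrational $x\in[\alpha-1,\alpha)$, the inequalities used for Lemma \ref{trunc}(c) give
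\[
0\le f_n^0-f_n^h=\beta_{n-1}\log^+\frac{\min(h,\beta_{n-1}^2/2)}{\beta_{n-1}\beta_n}\le\frac2{q_n}\log^+\frac{3\min(h,q_n^{-2})}{|x-r_n|}.
\]
The $r_n$ are distinct. By Lemma \ref{trunc}(a) and periodicity,
\[
|w(x)-u_h(x)|\le2+\sum_{p/q}\frac2q\log^+\frac{3\min(h,q^{-2})}{|x-p/q|},
\]
where the sum runs over all reduced fractions. The term indexed by $p/q$ has integral $12q^{-1}\min(h,q^{-2})$ over $\R$. It vanishes on $I$ unless $p/q$ is within $3h$ of $I$. Grouping the denominators into ranges $[D,2D)$ with $D=1,2,4,\dots$ and using \eqref{count}, we get
\[
\int_I|w-u_h|\le2h+\sum_D\frac{12}D(1+28D^2h)\min(h,D^{-2})\le Ch .
\]
The same bound with $h=1$ shows that the series for $w$ converges absolutely almost everywhere and that $w$ is locally integrable.
\end{proof}

The next proofs use the following observation. If $z\in[\alpha-1,\alpha]$, $z_k=\alpha-1$ with $k\ge1$, and $b=\beta_{k-1}(z)$, then
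\begin{equation}\label{weight}
b\le\tfrac23\qquad\text{and}\qquad1\le bq_k\le2 .
\end{equation}
To see this, note that $1/|z_{k-1}|=c_k+\alpha-1>1$, so $c_k\ge2$. Also $b\le|z_{k-1}|$ and $1/b=q_k-(1-\alpha)q_{k-1}$. This proves \eqref{weight} for $\alpha\ge1/2$. For $\alpha<1/2$ we have $1/|z_{k-1}|\ge1/(1-\alpha)>1+\alpha$, so $c_k\ge3$. Then $b\le1/2$ and $q_k\ge2q_{k-1}$, and \eqref{weight} follows again.

\begin{proof}[Proof of Lemma \ref{cuts}]
Let $|I|=h$. We may assume $h\le1/2$, so $I$ contains at most one cut of order zero. Let $y\in I$ be an $h$-cut of order $k\ge1$ and weight $b$. By \eqref{basic}, after an integer translation,
\[
y=\frac{p+p'(\alpha-1)}{q+q'(\alpha-1)},\qquad 1\le q'\le q=q_k,\qquad pq'-p'q=\pm1 .
\]
For a given $p/q$ there are at most two such pairs $(p',q')$, hence at most two such cuts. By \eqref{basic} and \eqref{weight}, $|y-p/q|\le b/q\le2/q^2$ and $q^2h\le2$. So the fractions that occur with $q\in[D,2D)$ lie in an interval of length $6/D^2$, and by \eqref{count} there are at most $25$ of them. The corresponding cuts satisfy $b\log(e/b)\le(2/D)\log(2eD)$. It remains to sum over the powers of two $D\le\sqrt{2/h}$.
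\end{proof}

\begin{proof}[Proof of Lemma \ref{var}]
Let $y\in[\alpha-1,\alpha)$, and let $k\ge0$ be the least index such that $y_k=\alpha-1$ or $\beta_{k-1}(y)^2<2h$. It exists because $\bar\alpha<1$. For $j<k$ we have $y_j\ne\alpha-1$ and $\beta_{j-1}(y)>0$. Thus $x_0,\dots,x_{k-1}$ are smooth functions of $x$ near $y$, and $f_0^h,\dots,f_{k-1}^h$ are Lipschitz there. If $y$ is not an $h$-cut, then $\beta_{k-1}(y)^2<2h$, and all later terms vanish near $y$. So $u_h$ is locally Lipschitz away from the $h$-cuts.

Next we bound the derivative. Near an irrational point that is not a cut, each $\beta_n$ is affine with slope $\pm q_n$. The derivative of $f_n^h$ vanishes almost everywhere on $\{f_n^h=0\}$. Where $f_n^h>0$, put $\lambda=\beta_{n-1}^2/h>2$. If $\beta_{n-1}\beta_n\le h$, then $f_n^h=\beta_{n-1}\log(\lambda/2)$. Otherwise $f_n^h=\beta_{n-1}\log(\beta_{n-1}/(2\beta_n))$ and $\beta_{n-1}/\beta_n\le\lambda$. In both cases, almost everywhere,
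\[
|(f_n^h)'|\le q_{n-1}(\log\lambda+2)+q_n\lambda\le3q_n\lambda\le6\beta_{n-1}/h ,
\]
where the last step uses \eqref{qbeta}. By \eqref{tele}, $|u_h'|\le12/h$ almost everywhere. This proves the Lipschitz bound. The $h$-cuts form a discrete set, so $u_h$ has one-sided limits everywhere.

Finally let $y$ be an $h$-cut of order $k$. For $k=0$ the jump formula holds by definition. For $k\ge1$, let $\phi$ be the M\"obius map of $M_k(y)^{-1}$, so that $\phi(y)=\alpha-1$. Near $y$, \eqref{fe} reads
\[
u_h(x)=\sum_{n<k}(-1)^nf_n^h(x)+(-1)^k\beta_{k-1}(x)\,u_{h/\beta_{k-1}(x)^2}(\phi(x)).
\]
The first sum is continuous at $y$, and $\beta_{k-1}(x)\to b$ as $x\to y$. By Lemma \ref{trunc}(b), the scale in the last term can be replaced by $h/b^2$ with an error $o(1)$. Since $\phi$ is strictly monotone near $y$, the jump is $\pm b\,\Delta(h/b^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{liou}]
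The point $\alpha-1$ almost solves a quadratic equation, and we apply Liouville's argument. Put $\xi=\alpha-1$ and choose $j\in\{0,1\}$ with $|z-\xi-j|\le h$. Using the entries of $M_k(z)$, define
\[
\ell(t)=q_k+q_{k-1}t,\qquad F(t)=(t+j)\ell(t)-(p_k+p_{k-1}t)\in\Z[t].
\]
By \eqref{basic}, $\ell(\xi)=1/b$ and $|F(\xi)|\le h/b$. Also $|p_{k-1}|\le q_{k-1}|z|+1\le2q_k$. So by \eqref{weight}, $|F'(t)|\le8q_k\le16/b$ for $|t|\le2$.

Let $r=p/q$ be a reduced fraction with $|r-\xi|<1/6$. We claim that $F(r)\ne0$. Otherwise the unimodular matrix $M_k(z)$ would send the primitive vector $(p,q)$ to $\ell(r)$ times the primitive vector $(p+jq,q)$. This would force $\ell(r)=\pm1$, whereas \eqref{weight} gives
\[
\ell(r)>\frac1b-\frac16\cdot\frac2b=\frac2{3b}\ge1 .
\]
Hence $q^{-2}\le|F(r)|\le(h+16|r-\xi|)/b$, and therefore
\[
q^2\max(|\xi-r|,h)\ge b/17 .
\]
This inequality is trivial when $|r-\xi|\ge1/6$, so it holds for all rationals. By translation it also holds with $\alpha$ in place of $\xi$. If $x$ is within $h$ of $\xi$ or of $\alpha$, it follows that $q^2\max(|x-r|,h)\ge b/34$ for all $r$. Now apply Lemma \ref{trunc}(c).
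\end{proof}

\begin{proof}[Proof of Lemma \ref{ends}]
Let $z\in\{\alpha-1,\alpha\}$, and let $x\to z$ within $(\alpha-1,\alpha)$. It suffices to show that $\lim v_h(x)=v_h(z)+O(1)$. If $z_k\ne\alpha-1$ for all $k\ge1$, the first paragraph of the proof of Lemma \ref{var} shows that $v_h(x)\to v_h(z)$.

Otherwise take the least $k\ge1$ with $z_k=\alpha-1$, and put $b=\beta_{k-1}(z)$. The first sum in \eqref{fe} is continuous at $z$, while $x_k$ approaches the set $\{\alpha-1,\alpha\}$. Lemma \ref{liou} applies to $z$ at every scale. So the last term of \eqref{fe} is at most $2b\log(102/b)+o(1)$ in absolute value, both at $x$ and at $z$. Since $b\log(102/b)=O(1)$, the claim follows.
\end{proof}

\section{BMO property for $\alpha\in[0,1]$}

We now compute the jump.

\begin{pro}\label{compute}
For $0<\alpha<1$ and $h>0$,
\[
\Delta(h)=\begin{cases}O(\log(e/\alpha)),&\alpha\notin\cO,\\[2pt] 2v_h(\alpha)+O(\log(e/\alpha)),&\alpha\in\cO.\end{cases}
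\]
\end{pro}

\begin{proof}
By Lemma \ref{ends} it suffices to estimate $v_h(\alpha)-v_h(\alpha-1)$. If $\alpha\in\cE$, both terms are at most $2\log(27/\alpha)$ in absolute value, by Lemmas \ref{badly} and \ref{trunc}(c).

Now let $\alpha$ belong to a matching interval $I_a$, with $a=p/q$ in lowest terms and $n,m$ as in Proposition \ref{CT}. Unprimed symbols refer to the orbit of $\alpha$, and primed symbols to the orbit of $\alpha-1$. The second columns in \eqref{match} give $q_n=q'_m=q$ and $p_n=p'_m+q'_m=p$. We compare the two series in three ranges.

\emph{Before matching.} If $a\ne1$, then $\alpha<g$, so the denominators increase strictly. The fractions $r_j$ with $j<n$ and $r'_j+1$ with $j<m$ thus have denominators less than $q$, and lie outside $I_a$. Lemmas \ref{badly} and \ref{trunc}(c) give
\[
\sum_{j<n}f_j^h(\alpha)+\sum_{j<m}f_j^h(\alpha-1)\le4\log(27/\alpha).
\]
If $a=1$, the left side is $f_0^h(\alpha)=0$.

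\emph{After matching.} By \eqref{basic} and \eqref{match},
\[
\beta_n=\beta'_m=|q\alpha-p|=:\beta,\qquad x'_m=-\frac{x_n}{1+x_n}.
\]
If $\beta=0$, both orbits have reached $0$, and $\beta_{n-1}=\beta'_{m-1}=1/q$. If $\beta>0$, then $1/|x'_m|=1/|x_n|+\sgn x_n$. Hence $x'_{m+1}=x_{n+1}$ and $|\beta_{n-1}-\beta'_{m-1}|=\beta$. In both cases $f_{n+j}^h(\alpha)=f_{m+j}^h(\alpha-1)$ for all $j\ge1$.

\emph{The matching step.} We have $f_n^h(\alpha)=\Phi(\beta_{n-1})$ and $f_m^h(\alpha-1)=\Phi(\beta'_{m-1})$, where
\[
\Phi(t)=t\log^+\frac{t^2}{2\max(t\beta,h)} .
\]
These values are equal if $\beta=0$. If $\beta>0$, then $\Phi$ is Lipschitz on $(0,1]$ with constant $2+\log(1/\beta)$, so they differ by at most $\beta(2+\log(1/\beta))\le2$.

Together the three estimates give
\[
v_h(\alpha-1)=(-1)^{m-n}v_h(\alpha)+O(\log(e/\alpha)),
\]
which proves the proposition.
\end{proof}

The error term is absorbed by the following lower bound.

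\begin{lem}\label{lower}
We have $W_0\notin\BMO$. For $0<\alpha<1$ we have $\log(e/\alpha)\le C\|w\|_*$.
\end{lem}

\begin{proof}
If $|x|\le h\le1/2$, only the term $n=0$ contributes to $v_h(x)$, and $v_h(x)=\log(1/(2h))$. For $\alpha>0$, Lemma \ref{tail} then gives $w_{(0,h)}=\log(1/h)+O(1)$ for small $h$. By \eqref{adj}, $|w_{(0,h)}-w_{(0,2h)}|\le\|w\|_*$. Summing along $h=2^{-j}$ shows that $\|w\|_*\ge\log2$.

Now let $0\le\alpha\le h\le1/8$ with $h>0$. We have just seen that $u_h=\log(1/(2h))$ on $(\alpha-h,\alpha)$. We claim that $u_h=0$ almost everywhere on $(\alpha,\alpha+h)$. A point of this interval has representative $x=-1+\varepsilon$ with $0<\varepsilon<2h$, and we take it irrational.

If $x_j<-1/2$, then $1/|x_j|-2$ lies in $[x_j,0)$. So it equals $x_{j+1}$, and $\beta_{j+1}=2\beta_j-\beta_{j-1}$. Hence $\beta_{j-1}-\beta_j=\varepsilon$ up to and including the first index $j$ with $|x_j|<1/2$. At that index $\beta_{j-1}<2\varepsilon<4h$, so $\beta_{j-1}^2<2h$. Therefore every term of $v_h(x)$ vanishes, as claimed.

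Lemma \ref{tail} and \eqref{adj} now give $2\|w\|_*\ge\log(1/h)-C$. If $\alpha=0$, let $h\to0$. If $0<\alpha\le1/8$, take $h=\alpha$ and use $\|w\|_*\ge\log2$. If $\alpha>1/8$, the bound $\|w\|_*\ge\log2$ suffices.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{norm}]
For $\alpha=1$, both $K(\alpha)$ and $\|W_\alpha\|_*$ are infinite. Let $0<\alpha<1$.

If $\alpha\notin\cO$, the upper bound follows from Theorem \ref{jump} and Proposition \ref{compute}. The lower bound is Lemma \ref{lower}.

If $\alpha\in\cO$, Proposition \ref{compute} and Lemma \ref{trunc}(d) give
\[
\sup_{h>0}|\Delta(h)|=2S(\alpha)+O(\log(e/\alpha)).
\]
Since $S(\alpha)\ge\log(1/\alpha)$, Theorem \ref{jump} yields $\|w\|_*\le C(1+S(\alpha))$. It also yields $1+S(\alpha)\le\|w\|_*+C\log(e/\alpha)$, and the right side is at most $C\|w\|_*$ by Lemma \ref{lower}.

This proves Theorem \ref{norm}. Theorem \ref{main} follows, the case $\alpha=0$ being covered by Lemma \ref{lower}.
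\end{proof}

\section{The exceptional parameters}

In this section $x_n$, $\beta_n$ and $r_n=p_n/q_n$ refer to the orbit of $x=\alpha$, and $P_k/Q_k$ are the regular convergents of $\alpha$.

\begin{proof}[Proof of Theorem \ref{size}(i)]
We have $K(\alpha)\le1+S(\alpha)\le3+\sum_nf_n^0(\alpha)$. By Lemma \ref{trunc}(c), the terms with $q_n^2|\alpha-r_n|\ge1/2$ contribute at most $2\log6$. For any other $n$, Legendre's theorem gives $r_n=P_k/Q_k$ for some $k$, and distinct $n$ give distinct $k$. Since $|\alpha-P_k/Q_k|\ge1/(2Q_kQ_{k+1})$, we then have $f_n^0(\alpha)\le2Q_k^{-1}\log(6Q_{k+1})$. As $\sum_kQ_k^{-1}\le C$, the claim follows from Theorem \ref{norm}.
\end{proof}

The next proof uses standard metric arguments. For the logarithmic size of the non-Brjuno set itself, see Bazarbaev--Rakhimov \cite{BR26}.

\begin{proof}[Proof of Theorem \ref{size}(ii)]
Given $s>2$, choose $\theta<1$ with $\theta s>2$. An irrational $\alpha\in\cN$ is not a Brjuno number, by (i). Since $\sum_kQ_k^{\theta-1}<\infty$, we must have $\log Q_{k+1}>Q_k^\theta$ infinitely often. So $|\alpha-p/q|<\exp(-q^\theta)$ for infinitely many $p/q$. Since $\sum_qq^{1-\theta s}<\infty$, the natural covers show that $\mathcal H_s(\cN)=0$.

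Let $\Lambda$ be the set of points that lie in infinitely many of the open intervals with centre $p/q$ and radius $\exp(-q\sqrt{\log q})$, where $p/q$ is reduced, $q\ge2$ and $|p|\le q^2$. This is a dense $G_\delta$ set.

We use the mass transference principle \cite[Theorem 2]{BV06}. It states the following for a gauge $\varphi$ with $\varphi(t)/t$ monotone and radii $\rho_i\to0$: if $\limsup B(y_i,\varphi(\rho_i))$ has full Lebesgue measure in $\R$, then $\mathcal H^\varphi(U\cap\limsup B(y_i,\rho_i))=\mathcal H^\varphi(U)$ for every interval $U$. For the gauge of $\mathcal H_2$, the enlarged radii are $1/(q^2\log q)$, and the hypothesis holds by Khintchine's theorem. Hence $\mathcal H_2(\Lambda\cap U)=\infty$.

By Theorem \ref{main}, it remains to show that $S(\alpha)=\infty$ for every irrational $\alpha\in\Lambda\cap(0,1)$. Take an approximating fraction $p/q$ with $q$ so large that $|\alpha-p/q|<\alpha/(4q^2)$. Choose $n$ with $q_n\le2q/\alpha<q_{n+1}$. By \eqref{basic}, $\beta_n\le1/(\alpha q_{n+1})<1/(2q)$, and so
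\[
|pq_n-qp_n|\le q_n|q\alpha-p|+q\beta_n<1 .
\]
Thus $p/q=r_n$. By \eqref{qbeta}, the $n$th term of the series defining $S(\alpha)$ has absolute value
\[
\beta_{n-1}\log\frac{\beta_{n-1}}{\beta_n}\ge\frac1{2q}\log\frac1{2q^2|\alpha-p/q|}\ge\frac12\sqrt{\log q}-o(1).
\]
The terms are unbounded, so $S(\alpha)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}(iii)]
Let $t_i\in(0,1]$ and $\sigma_i,\tau_i\in\{\pm1\}$ be given. We construct
\[
\alpha=[0;a_1,a_2,\dots]=[0;1,2,\ B_1,3,N_1,\ B_2,3,N_2,\ \dots]\in(\tfrac23,\tfrac34)\subset\cO,
\]
where $N_i\ge3$ and each $B_i$ is one of the strings $\emptyset$, $(3)$, $(1,3)$, $(3,1,3)$. Put $\xi_k=[0;a_{k+1},a_{k+2},\dots]$.

Suppose that $1/|x_n|\equiv\xi_k\pmod1$ with $k\ge1$. If $a_{k+1}\ge2$, then $\xi_k<\alpha$ and $x_{n+1}=\xi_k$. If $a_{k+1}=1$, then $\xi_k>3/4>\alpha$. In that case $|x_{n+1}|=1-\xi_k=\xi_k\xi_{k+1}$ and $1/|x_{n+1}|\equiv\xi_{k+2}\pmod 1$. So $T$ follows the Gauss map, except that it merges the two steps of each pair $(1,3)$.

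Let $a_{k+1}$ be the digit $N_i$, and let $d(k)$ be the number of ones among $a_2,\dots,a_k$. The term $\xi_0\cdots\xi_{k-1}\log(1/\xi_k)$ occurs with sign $(-1)^k$ in the series $W_1(\alpha)$. It occurs with sign $(-1)^{k-d(k)}$ in the series defining $S(\alpha)$. The four choices of $B_i$ give all four pairs of signs, so we can make this pair equal to $(\sigma_i,\tau_i)$. We then take $N_i=\lceil\exp(t_iQ_k)\rceil+2$, which gives
\[
\xi_0\cdots\xi_{k-1}\log\frac1{\xi_k}=\frac{\log(1/\xi_k)}{Q_k+Q_{k-1}\xi_k}=t_i+O(1/Q_k).
\]
In all other terms the logarithm is bounded, so those terms are absolutely summable. Up to absolutely convergent series, the two series are therefore $\sum\sigma_it_i$ and $\sum\tau_it_i$.

By Theorem \ref{main}, the three required examples come from the choices
\[
(t_i,\sigma_i,\tau_i)=\big(1/i,(-1)^i,1\big),\qquad\big(1/i,1,(-1)^i\big),\qquad\big(1,1,(-1)^i\big).\qedhere
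\]
\end{proof}

\section{Appendix}

We show that none of the new BMO functions is a bounded perturbation of $W_{1/2}$.

\begin{pro}
Let $\alpha\in[0,1]$. Then $W_\alpha-W_{1/2}\in L^\infty$ if and only if $\alpha\in[1-g,g]$.
\end{pro}

\begin{proof}
Sufficiency is \cite[Proposition 2.9]{LMPS} together with \cite[Theorem 4.1]{BCL}. For necessity we use a three-term computation like the one in \cite[Proposition 2.1]{BLM}.

Suppose that $\bar\alpha>g$ and that $W_\alpha-V$ is essentially bounded, where $V=W_{1/2}$. On $(0,\bar\alpha)$ we have $W_\alpha(t)=-\log t-tW_\alpha(A_\alpha(t))$ almost everywhere. Since $V$ is even and periodic, $V(A_\alpha(t))=V(1/t)$. Hence $V(t)+tV(1/t)+\log t$ is essentially bounded on $(0,\bar\alpha)$.

Let $x$ range over a compact interval in $(g,\bar\alpha)$, and allow constants to depend on this interval and on $\alpha$. The points $x$, $s=(1-x)/x$ and $1-x$ all lie in $(0,\bar\alpha)$. Put $Y=V(1/(1-x))$. By periodicity, $V(1/x)=V(s)$ and $V(1/s)=Y$. So for almost every such $x$,
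\begin{align*}
V(x)&=-xV(s)+O(1)=(1-x)Y+O(1),\\
V(x)&=V(1-x)=-(1-x)Y+O(1).
\end{align*}
Adding the two lines shows that $V$ is essentially bounded on the interval. This is false, because the one-sided means of $W_{1/2}$ tend to infinity in absolute value at every rational point \cite[Theorem 3.4]{BCL}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL} A.~Bakhtawar, C.~Carminati, S.~B.~Lee, \emph{Regularity properties of the $\alpha$-Wilton functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2026). Numbering as in arXiv:2409.20401.

\bibitem{BM12} M.~Balazard, B.~Martin, \emph{Comportement local moyen de la fonction de Brjuno}, Fund. Math. 218 (2012), 193--224.

\bibitem{BR26} S.~Bazarbaev, K.~Rakhimov, \emph{Exact logarithmic Hausdorff and capacity exponents of the non-Brjuno set}, arXiv:2608.29779.

\bibitem{BV06} V.~Beresnevich, S.~Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. 164 (2006), 971--992.

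\bibitem{BLM} C.~Burrin, S.~B.~Lee, S.~Marmi, \emph{The Brjuno and Wilton functions}, arXiv:2503.08206.

\bibitem{CT12} C.~Carminati, G.~Tiozzo, \emph{A canonical thickening of $\mathbb Q$ and the entropy of $\alpha$-continued fraction transformations}, Ergodic Theory Dynam. Systems 32 (2012), 1249--1269. Numbering as in arXiv:1004.3790.

\bibitem{LMPS} S.~B.~Lee, S.~Marmi, I.~Petrykiewicz, T.~I.~Schindler, \emph{Regularity properties of $k$-Brjuno and Wilton functions}, Aequationes Math. 98 (2024), 13--85. Numbering as in arXiv:2106.07298.

\bibitem{MMY97} S.~Marmi, P.~Moussa, J.-C.~Yoccoz, \emph{The Brjuno functions and their regularity properties}, Comm. Math. Phys. 186 (1997), 265--293.

\bibitem{Na81} H.~Nakada, \emph{Metrical theory for a class of continued fraction transformations and their natural extensions}, Tokyo J. Math. 4 (1981), 399--426.

\bibitem{NN08} H.~Nakada, R.~Natsui, \emph{The non-monotonicity of the entropy of $\alpha$-continued fraction transformations}, Nonlinearity 21 (2008), 1207--1225.

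\bibitem{Wi33} J.~R.~Wilton, \emph{An approximate functional equation with applications to a problem of Diophantine approximation}, J. Reine Angew. Math. 169 (1933), 219--237.

\end{thebibliography}

\end{document}
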